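# An Order-One Gap above Heavy Operators in CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komargodski, Mezei, Pal and Raviv-Moshe showed that broken boosts force new primaries to lie within $o(\Delta^{1/d})$ of a heavy scalar ground state of dimension $\Delta$, provided the macroscopic limit exists. They argued heuristically that the gap is $O(1)$. We prove this in the same setting, with a universal constant: the gap is at most $\sqrt{d+2}+o(1)$. The proof bounds the lowest excitation at every spin. If the macroscopic limit is replaced by a short-distance bound on the stress tensor, the gap remains $O(1)$ in $d=3$. Under that bound it is $O(\log\Delta)$ in any dimension and around any scalar primary, ground state or not. We compare with superfluids, solids, free fermions and the free scalar.

## 1 Introduction and Summary

A Nambu-Goldstone theorem guarantees a gapless spectrum in infinite volume, but it does not say how fast the gap closes as the volume grows. In a conformal field theory (CFT) the rate matters, because energies on a finite sphere are scaling dimensions.

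Consider a unitary CFT in $d\ge3$ with a stress tensor $T$ and a discrete spectrum, and let $\Omega$ be a scalar primary of large dimension $\Delta$. We call a primary *new* if it appears in the OPE $T\times\Omega$ and is orthogonal to $\Omega$. The gap is
$$\Delta_{\rm gap}=\min_{\Omega'\ \rm new}|\Delta'-\Delta| . \tag{1.1}$$
We call $\Omega$ a *ground state* if no new primary is lighter than it. A scalar that is the lightest operator of its global charge is an example. A sequence of states has a *macroscopic limit* if, on spheres of radius $R=\Delta^{1/d}\to\infty$, the correlators of $T$ smeared with fixed test functions converge.

The limiting state has nonzero energy density and therefore breaks boosts. Komargodski, Mezei, Pal and Raviv-Moshe [1] used the associated sum rule [2] to show that ground states with a macroscopic limit obey
$$\Delta_{\rm gap}=o(\Delta^{1/d}). \tag{1.2}$$
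By postulating a scale-invariant infrared description, they argued that the gap should be $O(1)$. They also asked whether the ground state assumption can be removed.

We prove three statements, none of which uses an effective theory.

**1. Ground states with a macroscopic limit** obey
$$\boxed{\ \limsup_{\Delta\to\infty}\Delta_{\rm gap}\le\sqrt{d+2}\ } \tag{1.3}$$
More generally, for each $\ell\ge2$ the energy density creates a spin-$\ell$ state outside the conformal family of $\Omega$ with excitation energy at most $\bar\omega_\ell+o(1)$, where
$$\bar\omega_\ell^2=\ell(\ell+d-2)-(d-2). \tag{1.4}$$
If connected correlators decay in the macroscopic limit, this state can be taken to be a primary.

The other two statements do not need a macroscopic limit. They assume instead the short-distance bound
$$\big\|e^{-\tau(H-\Delta)}\,T_{ab}(0,x)|\Omega\rangle\big\|\le B\,\tau^{-d},\qquad 0<\tau\le1/\Delta, \tag{1.5}$$
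on the unit sphere, with $B$ independent of $\Omega$. This says that, at distances shorter than the inverse of the *total* energy, $\langle TT\rangle$ is at most a constant times its vacuum size. It follows from a standard energy bound, as appendix B shows.

**2. Ground states satisfying (1.5)** obey
$$\Delta_{\rm gap}=O(1)\quad(d=3),\qquad \Delta_{\rm gap}\le\Big(\frac{d-3}{\pi}+o(1)\Big)\log\Delta\quad(d\ge4). \tag{1.6}$$

**3. Arbitrary scalar primaries satisfying (1.5)** obey
$$\Delta_{\rm gap}\le\Big(\frac{2d-1}{\pi}+o(1)\Big)\log\Delta . \tag{1.7}$$

We have not been able to remove the logarithms in (1.6) and (1.7).

The mechanism is the same in each case. The spin-one harmonic of the energy density is a conformal generator. It contributes a known term of order $\Delta$ to the commutator of energy densities, spread over the whole sphere. Other states must cancel this term at spacelike separation. The descendants of $\Omega$ are too weakly coupled to do so, and states at high excitation energy can do so only with exponentially large couplings.

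The closest work besides [1] is the large charge bootstrap. Jafferis, Mukhametzhanov and Zhiboedov [3] treated the first descendant as a source in the crossing equation and found that spectral moments are polynomial in the spin. We use both ideas. Kiaee and Monin [4] added current and stress tensor probes and showed that in $d=3$ the superfluid phonon of [5] must appear. They assume that new primaries enter the large charge expansion at the same order as the first descendant, lie on finitely many Regge trajectories, and are parity even. We make none of these assumptions, so our bounds also cover Fermi surfaces and solids.

Several of our tools are classical. Bounding an excitation energy by spectral moments is the Bijl-Feynman method [6]. Section 4.1 adapts the argument that locality and a gap imply clustering, which underlies the rigorous Goldstone theorem [7]. Causality bounds on individual dispersion relations in flat space appear in [8], whereas our bound concerns a whole spectral measure on the sphere.

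The paper has two parts. Part I contains the proofs. Section 2 derives the boost sum rule at finite volume with an error term, section 3 controls descendants, and section 4 bounds the gap. Part II compares the results with examples. Two appendices contain an inequality for distributions on the sphere and a discussion of (1.5).

# Part I. Bounds on the Gap

## 2 The Boost Sum Rule on the Sphere

### 2.1 General Considerations

We work on the unit sphere $S^{d-1}\subset\mathbb R^d$, of area $s_{d-1}$, and normalize the measure $dx$ to have total mass one. The Hamiltonian $H$ is the dilatation operator, $K_\mu=P_\mu^\dagger$, and $\|P_\mu|\Omega\rangle\|^2=2\Delta$ for each $\mu$. We subtract the vacuum value from $T_{ab}$ and set $\varepsilon=s_{d-1}T_{00}$. This field commutes with itself at spacelike separation and obeys
$$\int dx\,\varepsilon(0,x)=H,\qquad \int dx\,x_\mu\,\varepsilon(0,x)=\tfrac12(P_\mu+K_\mu). \tag{2.1}$$
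Near the equator $x_\mu=0$, the second operator acts as a boost. Throughout, $C$ and $c$ are positive constants that depend only on $d$ and on any subscripts they carry.

Let $N_\ell$ be the number of spin-$\ell$ harmonics and $J_\ell^2=\ell(\ell+d-2)$. Let $g_\ell$ be the Gegenbauer polynomial $C_\ell^{(d/2-1)}$ normalized to $g_\ell(1)=1$. Then $|g_\ell|\le1$ on $[-1,1]$, and $\int dx\,g_\ell\, g_{\ell'}=\delta_{\ell\ell'}/N_\ell$.

Fix a smooth function $f(t,\theta)\ge0$, even in both arguments and supported in $|t|+|\theta|<1/2$. For $0<r\le1$, average the energy density over a region of size $r$:
$$A(t,x)=\frac1Z\int dt'dy\ f\Big(\frac{t'-t}{r},\frac{\theta_{xy}}{r}\Big)\,\varepsilon(t',y). \tag{2.2}$$
Here $\theta_{xy}$ is the angle between $x$ and $y$, and $Z$ normalizes the weight to one. Smearing multiplies the component of frequency $\omega$ and spin $\ell$ by a number $f_r(\omega,\ell)$, the weighted average of $\cos(\omega t)g_\ell(\cos\theta)$. It tends to one as $r\to0$, and
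$$|f_r|\le1,\qquad |f_r(\omega,\ell)|\le C_N(1+r|\omega|)^{-N}\ \text{ for all }N,\qquad f_r(1,1)^2\ge\tfrac12 . \tag{2.3}$$

For a unit-normalized harmonic $Y$ of spin $\ell$, let $\nu_\ell\ge0$ be the spectral measure of $\omega=H-\Delta$ in the vector $\int dx\,Y(x)(A(0,x)-\Delta)|\Omega\rangle$. Rotational invariance gives
$$\langle\Omega|A(t,x)A(0,y)|\Omega\rangle=\Delta^2+\sum_\ell N_\ell\, g_\ell(\cos\theta)\int d\nu_\ell(\omega)\,e^{-i\omega t}. $$
Because $A$ is smeared, this sum and all its time derivatives converge absolutely. By (2.1),
$$\nu_0=0,\qquad \nu_1=\frac{d\Delta}{2}f_r(1,1)^2\,\delta_1 , \tag{2.4}$$
where $\delta_a$ is a unit mass at $\omega=a$. Locality states that
$$D(t,\theta)\equiv\frac i2\partial_t\langle[A(t,x),A(0,y)]\rangle=\sum_\ell N_\ell\, g_\ell(\cos\theta)\int d\nu_\ell\ \omega\cos\omega t=0\quad\text{for }\theta\ge|t|+r. \tag{2.5}$$

### 2.2 The Sum Rule and Its Error Term

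Let $\Omega$ be a ground state, so that every $\nu_\ell$ is supported on $\omega\ge0$. Define positive measures $\sigma_\ell$, for $\ell\ge1$, and a number $\kappa$ by
$$d\sigma_\ell=\frac{2(d-1)}{d\,\Delta\,J_\ell^2}\ \omega\,d\nu_\ell,\qquad \kappa(r)=\frac{r^{d+3}}{\Delta}D(0,0)=\frac{r^{d+3}}{2\Delta}\big\langle[A,[H,A]]\big\rangle . \tag{2.6}$$
We claim that
$$\big|\sigma_\ell([0,\infty))-f_r(1,1)^2\big|\le\kappa(r)\,J_\ell^2 . \tag{2.7}$$
For small $r$ and $\kappa$ this is the boost sum rule of [1,2], with $J_\ell$ in place of the momentum.

To derive it, note that $F_\ell\equiv\int\omega\,d\nu_\ell=\int dx\,D(0,\theta)g_\ell(\cos\theta)$. The Gegenbauer equation gives
$$g_\ell'(1)=\frac{J_\ell^2}{d-1},\qquad g_\ell''(1)=\frac{J_\ell^2(J_\ell^2-J_1^2)}{d^2-1}. \tag{2.8}$$
Since $g_\ell''$ is proportional to a Gegenbauer polynomial, $|g_\ell''|\le g_\ell''(1)$ on $[-1,1]$. Taylor's theorem then gives
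$$\Big|g_\ell(\cos\theta)-1+\frac{J_\ell^2}{d-1}(1-\cos\theta)\Big|\le\frac{J_\ell^4\,\theta^4}{8(d^2-1)} .$$
The function $D(0,\theta)$ is supported in the cap $\theta\le r$, whose measure is at most $r^{d-1}$. Positivity gives $|D(0,\theta)|\le D(0,0)$. Integrating and using $F_0=0$, we find
$$\Big|F_\ell-\frac{J_\ell^2}{d-1}F_1\Big|\le\frac{J_\ell^4\,\Delta\,\kappa(r)}{8(d^2-1)} .$$
With (2.4), this implies (2.7).

### 2.3 The Size of the Error Term

Suppose first that the macroscopic limit exists. Take $r=1/R$ with $R=\Delta^{1/d}$, and rescale the sphere to radius $R$. The smearing region then has unit size, and
$$\kappa(1/R)=\frac{s_{d-1}^2}{2R^2}\,\big\langle[T_{00}(f),[H,T_{00}(f)]]\big\rangle_{\text{radius }R}=O(\Delta^{-2/d}). \tag{2.9}$$
Here $T_{00}(f)$ is the normalized average with profile $f$. The expectation value is a smeared two-point function, so it stays bounded. This is the only consequence of the macroscopic limit needed for (1.3).

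Suppose instead that (1.5) holds. Let $\Pi_\Lambda$ project onto $\omega\le\Lambda$. Choosing $\tau=1/\max(\Lambda,\Delta)$ gives
$$\big\|\Pi_\Lambda T_{ab}(0,x)|\Omega\rangle\big\|\le3B\max(\Lambda,\Delta)^d . \tag{2.10}$$
Thus $\sum_\ell N_\ell\nu_\ell$ would have mass at most $CB^2\max(\Lambda,\Delta)^{2d}$ below $\Lambda$ even without smearing. Take $r=1/\Delta$ and sum over dyadic ranges of $\omega$ using (2.3). This gives $D(0,0)\le CB^2\Delta^{2d+1}$, and hence
$$\kappa(1/\Delta)\le CB^2\Delta^{d-3}. \tag{2.11}$$

## 3 Suppression of Descendants

The suppression of descendants in heavy states was observed in [1,3]. We need it in the form of inequalities.

Consider states of energy $E$ and $SO(d)$ highest weight $\lambda$ in the family of a primary $(\Delta_p,\lambda_p)$. The conformal Casimir is constant on the family, so on these states
$$P\cdot K=E(E-d)+|\lambda+\varrho|^2-\Delta_p(\Delta_p-d)-|\lambda_p+\varrho|^2 , \tag{3.1}$$
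where $\varrho$ is the Weyl vector of $SO(d)$. Since $\langle\psi|P\cdot K|\psi\rangle=\sum_\mu\|K_\mu\psi\|^2$, a lower bound on (3.1) bounds the norm of a descendant $\psi$ by the norms of the states $K_\mu\psi$.

### 3.1 The Family of $\Omega$

Let $w_k$ be the squared norm of the projection of $\varepsilon(0,x)|\Omega\rangle$ onto level $k$ of this family. For $\Delta\ge d$, (3.1) gives $P\cdot K\ge j\Delta$ at level $j$. Lowering $k$ times,
$$w_k\le\frac1{k!\,\Delta^k}\sum_{\mu_1\dots\mu_k}\big|\langle\Omega|K_{\mu_1}\cdots K_{\mu_k}\varepsilon(0,x)|\Omega\rangle\big|^2 .$$
These matrix elements are generated by the three-point function $\langle\Omega^\dagger T\Omega\rangle$, which the Ward identity fixes:
$$\langle\Omega|e^{u\cdot K}\varepsilon(0,x)|\Omega\rangle=\frac{\Delta}{d-1}\,q^{-d/2}\Big(\frac{d\,(1-u\cdot x)^2}{q}-1\Big),\qquad q=1-2u\cdot x+u^2 .$$
This is $\Delta$ times a fixed function analytic near $u=0$, so its $k$-th derivatives there are at most $\Delta\,k!\,C^k$. Therefore $w_k\le\Delta^2(Ck/\Delta)^k$. For $2\le k\le\Delta/2C$ this is at most $(Ck)^2\,2^{2-k}$, and so
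$$\sum_{2\le k\le c\Delta}k\,w_k\le C . \tag{3.2}$$
Smearing only lowers these weights. The contribution (2.4) of level one, by comparison, is of order $\Delta$.

### 3.2 Other Families

On descendants in any family,
$$P\cdot K\ge cE\qquad\text{whenever } E\ge1/c\ \text{ and }\ |\lambda|\le cE . \tag{3.3}$$
To see this, note that unitarity gives $|\lambda_p|\le C\Delta_p$. Hence there is an $\eta>0$ such that (3.1) exceeds $E^2/2$ when $\Delta_p\le\eta E$ and $E$ is large. When $\Delta_p>\eta E$, let $k=E-\Delta_p\ge1$ be the level. Then $|\lambda_p-\lambda|\le k$, and (3.1) is at least $k(2\Delta_p-d-2|\lambda+\varrho|)$. This exceeds $\eta E$ if $c$ is small enough.

We also need the action of $K$ on $\varepsilon[Y]=\int dx\,Y(x)\varepsilon(0,x)$, where $Y$ has spin $\ell\ge1$. Because $T$ is primary, $[K_\mu,T_{ab}]$ is a first-order differential operator with smooth coefficients acting on $T$. Integrating the spatial derivatives by parts and using $K_\mu|\Omega\rangle=0$, we get
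$$K_{\mu_1}\cdots K_{\mu_k}\,\varepsilon[Y]|\Omega\rangle=\sum_{m\le k}(H-\Delta)^m\!\int dx\,Q_m^{ab}(x)\,T_{ab}(0,x)|\Omega\rangle,\qquad \int dx\,|Q_m|\le C_k\,\ell^k . \tag{3.4}$$
The estimate holds because $Q_m$ contains at most $k$ derivatives of $Y$. For $k=1$, only the components $T_{0a}$ occur.

## 4 Implications for the Gap

### 4.1 A Bound at Finite $\Delta$

Fix $0<\delta\le1$, and take $a=\pi-\delta$, $r\le\delta/2$ and $W\ge2$. We use the Chebyshev window [9]
$$\Psi(\omega)=\cos\big(a\sqrt{\omega^2-W^2}\big).$$
It obeys $|\Psi|\le1$ for $|\omega|\ge W$. On $0\le\omega\le W$ it equals $\cosh(a\sqrt{W^2-\omega^2})$ and decreases. By the Paley-Wiener theorem, it is the Fourier transform of an even distribution supported in $|t|\le a$.

Choose a smooth $h(\theta)\ge0$ of unit integral, supported in $\theta>\pi-\delta/2$. The coefficients $h_\ell=\int dx\,h\,g_\ell$ decay faster than any power of $\ell$, and satisfy $|h_\ell|\le1$ and $|h_1|\ge1/2$. Testing (2.5) against $h$ and the distribution above gives, for any scalar primary,
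$$\sum_\ell N_\ell h_\ell\int d\nu_\ell\ \omega\,\Psi(\omega)=0 . \tag{4.1}$$

Now let $\Omega$ be a ground state and set $W=\min(\Delta_{\rm gap},c\Delta)$, with $c$ as in (3.2). If $W<2$ there is nothing to prove. Otherwise every contributing state with $\omega<W$ descends from $\Omega$, and (4.1) has three parts.

- By (2.4), the term $\ell=1$ has magnitude at least $d^2\Delta\,\Psi(1)/8$.
- By (3.2), the higher descendants with $\omega<W$ contribute at most $C\,\Psi(1)$.
- By (2.7), the states with $\omega\ge W$ contribute at most $\Delta\sum_\ell N_\ell|h_\ell|J_\ell^2(1+\kappa J_\ell^2)\le C_\delta\,\Delta(1+\kappa)$.

Once $\Delta$ exceeds a constant depending only on $d$, the second part is less than half of the first. The three parts can then cancel only if $\Psi(1)\le C_\delta(1+\kappa)$. Since $\Psi(1)\ge\frac12e^{a(W-1)}$, we conclude that
$$\min(\Delta_{\rm gap},\,c\Delta)\le\frac{\log(1+\kappa(r))}{\pi-\delta}+C_\delta\qquad\text{for all } r\le\delta/2 . \tag{4.2}$$
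This inequality uses neither the macroscopic limit nor (1.5), and its constants do not depend on the theory.

Inserting (2.11) proves (1.6). In $d=3$ we take $\delta=1$ and find $\Delta_{\rm gap}\le C+\log(1+B)$ at large $\Delta$. In $d\ge4$ we let $\Delta\to\infty$ and then $\delta\to0$. Inserting (2.9) instead gives an $O(1)$ gap in every dimension. We next find an explicit constant in that case.

### 4.2 A Second Sum Rule and the Universal Constant

Consider a sequence of ground states and smearing scales with
$$\Delta\to\infty,\qquad r\to0,\qquad\kappa(r)\to0 . \tag{4.3}$$
By (2.9), this includes every sequence with a macroscopic limit.

By (2.7), we may pass to a subsequence along which every $\sigma_\ell$ converges when tested on continuous functions vanishing at infinity. The limits $\bar\sigma_\ell$ are positive measures of mass at most one, and $\bar\sigma_1=\delta_1$. At this stage, mass could have escaped to infinite frequency. Define
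$$u_\ell(t)=\int d\bar\sigma_\ell\,\cos\omega t,\qquad |u_\ell(t)|\le1,\qquad u_1(t)=\cos t .$$

Locality survives the limit. Fix $t,\eta>0$. Let $\varphi$ be smooth, even and supported in $[-t-\eta,t+\eta]$, and let $h$ be smooth and supported in $\theta\ge t+2\eta$. Once $r<\eta$, (2.5) gives
$$\sum_\ell N_\ell J_\ell^2h_\ell\int d\sigma_\ell\,\hat\varphi(\omega)=0 .$$
By (2.7) and the decay of $h_\ell$, dominated convergence gives the same equation for $\bar\sigma_\ell$. Letting $\varphi\ge0$ approach a pair of delta functions at $\pm t$, we obtain, as a distribution,
$$\sum_{\ell\ge1}N_\ell J_\ell^2\,u_\ell(t)\,g_\ell(\cos\theta)=0\qquad\text{for }\theta>t . \tag{4.4}$$

Bounded coefficients that satisfy (4.4) must vary slowly with $\ell$. Appendix A makes this precise. For $t<2/d$ there is a number $b(t)$, independent of $\ell$, such that
$$u_1(t)-u_\ell(t)=\tfrac12\,b(t)\,t^2\,(J_\ell^2-J_1^2)+O(t^4),\qquad |b(t)|\le\frac1{1-td/2}, \tag{4.5}$$
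where the error term refers to $t\to0$ at fixed $\ell$. Write $m_\ell\le1$ for the mass of $\bar\sigma_\ell$. Then (4.5) reads
$$\frac{2(1-m_\ell)}{t^2}+\int d\bar\sigma_\ell\,\frac{2(1-\cos\omega t)}{t^2}=1+b(t)(J_\ell^2-J_1^2)+O(t^2).$$
Both terms on the left are nonnegative, and the right side stays bounded as $t\to0$. Hence $m_\ell=1$, and $\bar\sigma_\ell$ has a finite second moment by Fatou's lemma. By dominated convergence the left side tends to that moment. So $b(t)$ has a limit $v^2\le1$, which is nonnegative because the moments are nonnegative at arbitrarily large $\ell$. We have derived
$$\boxed{\ \int d\bar\sigma_\ell=1,\qquad\int d\bar\sigma_\ell\ \omega^2=1+v^2(\ell-1)(\ell+d-1),\qquad0\le v^2\le1\ } \tag{4.6}$$
The first equation says that, at each spin, states of $O(1)$ excitation energy exhaust the boost sum rule. The second says that a single speed $v$, at most that of light, fixes their mean square energy at all spins.

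The second moment is at most its value at $v=1$, which is the $\bar\omega_\ell^2$ of (1.4). For $W>\bar\omega_\ell$, Chebyshev's inequality gives
$$\liminf\,\sigma_\ell([0,W))\ge\bar\sigma_\ell([0,W))\ge1-\bar\omega_\ell^2/W^2>0 . \tag{4.7}$$
Every subsequence has a further subsequence of this kind, so the lower bound holds along the original sequence. For $\ell\ge2$, (3.2) shows that the family of $\Omega$ contributes only $O(1/\Delta)$ to $\sigma_\ell([0,W))$. The weight (4.7) therefore belongs to other families.

The primary of such a family is new. It is no heavier than the state in question and no lighter than $\Omega$. Taking $\ell=2$, where $\bar\omega_2^2=d+2$, proves (1.3).

### 4.3 Primaries of Every Spin

The spin-$\ell$ states just found could descend from lighter new primaries. Clustering excludes this. Let
$$G(\tau)=\sum_a\big\|e^{-\tau(H-\Delta)/2}\big(T_{0a}(0,x)-\langle T_{0a}\rangle\big)|\Omega\rangle\big\|^2$$
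be the connected Euclidean correlator of the energy and momentum densities. Its decay at late times in the macroscopic limit means that
$$\lim_{s\to\infty}\ \limsup_{\Delta\to\infty}\ \Delta^{-2}\,G(s\Delta^{-1/d})=0 . \tag{4.8}$$
For any $\tau$, the squared norm of $\Pi_W(T_{0a}-\langle T_{0a}\rangle)|\Omega\rangle$ is at most $e^{W\tau}G(\tau)$. Under (4.8) it is therefore $o(\Delta^2)$ at fixed $W$.

Take $\psi=\Pi_W\,\varepsilon[Y]|\Omega\rangle$ with fixed $\ell\ge2$. The vector $K_\mu\psi$ has no scalar component, so in (3.4) with $k=1$ we may subtract the expectation value from $T_{0a}$. This gives $\|K_\mu\psi\|^2=o(\Delta^2)$. By (3.3), the descendant part of $\psi$ has squared norm $o(\Delta)$, and so it contributes $o(1)$ to $\sigma_\ell$.

The weight (4.7) is thus carried by primaries. For every $\ell\ge2$ there is a new spin-$\ell$ primary with $0<\Delta'-\Delta\le\bar\omega_\ell+o(1)$.

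### 4.4 Excited States

Finally, let $\Omega$ be any scalar primary obeying (1.5). The measures $\omega\,d\nu_\ell$ are no longer positive, and descendants of much lighter primaries can have $\omega$ near zero. We return to (4.1) with
$$r=\frac\delta2,\qquad W=\frac{2d-1+\delta}{\pi-\delta}\log\Delta ,$$
and suppose, for a contradiction, that $\Delta_{\rm gap}\ge W+2d$ at large $\Delta$. In this subsection constants may also depend on $\delta$ and $B$.

Let $\psi$ be the part of $\varepsilon[Y]|\Omega\rangle$ that has $|\omega|<W$ and lies outside the family of $\Omega$. It consists of descendants of level greater than $2d$. For $\ell\le c\Delta$ we apply (3.3) $2d$ times, and then use (3.4) and (2.10):
$$\|\psi\|^2\le\frac{C}{\Delta^{2d}}\sum_{\mu_1\dots\mu_{2d}}\|K_{\mu_1}\cdots K_{\mu_{2d}}\psi\|^2\le C(\ell W)^{4d}.$$
For $\ell>c\Delta$ the same bound follows directly from (2.10). Inside the window we have $\Psi(\omega)\le e^a\Psi(1)$. These states therefore contribute at most $CW^{4d+1}\Psi(1)$ to (4.1).

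The family of $\Omega$ is treated as in section 4.1. The states with $|\omega|\ge W$ contribute at most $\sum_\ell N_\ell\int|\omega|\,d\nu_\ell$. Since $r$ is fixed, this is at most $C\Delta^{2d}$ by (2.3) and (2.10). Thus
$$\Big(\frac{d^2\Delta}{8}-C-CW^{4d+1}\Big)\Psi(1)\le C\Delta^{2d}.$$
Our choice of $W$ gives $\Psi(1)\ge c\,\Delta^{2d-1+\delta}$, so this inequality fails at large $\Delta$. Hence $\Delta_{\rm gap}<W+2d$, and letting $\delta\to0$ proves (1.7).

# Part II. Examples

The following computations are at leading order in $\Delta$. They serve as checks and are not used in the proofs.

## 5 Superfluids and Solids

In our normalization, the superfluid OPE coefficients of [1] give $\nu_\ell=\frac{d\Delta}{2}\omega_\ell\,\delta_{\omega_\ell}$ with $\omega_\ell^2=J_\ell^2/(d-1)$. Hence $\bar\sigma_\ell=\delta_{\omega_\ell}$, and (4.6) holds with $v^2=1/(d-1)$.

More generally, for any $0\le v\le1$ consider
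$$\bar\sigma_\ell=\delta_{\omega_\ell},\qquad\omega_\ell^2=1+v^2(J_\ell^2-J_1^2).$$
The distribution $\sum_\ell N_\ell J_\ell^2\cos(\omega_\ell t)\,g_\ell$ solves a Klein-Gordon equation with propagation speed $v$ and initial data supported at a point. These measures therefore satisfy (4.4), along with positivity, unit mass and $\bar\sigma_1=\delta_1$.

The choice $v=1$ saturates (1.4) at every spin, so these conditions on the energy density correlator cannot give a better bound. This choice is the upper end of the range $1/(d-1)\le v^2\le1$ allowed for the longitudinal phonon of a conformal solid [10]. We do not claim that a CFT in $d\ge3$ attains it, and other correlators might lower the constant in (1.3). Continued to $d=2$, (1.4) becomes $\bar\omega_\ell=\ell$, the excitation energy of $L_{-\ell}|\Omega\rangle$.

## 6 Free Fermions

A large Fermi sea responds as a gas of particles moving along great circles at unit speed. The autocorrelation of a spin-$\ell$ harmonic along such orbits is $g_\ell(\cos t)$, and the energy density commutator is proportional to its time derivative. Normalizing to $u_\ell(0)=1$,
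$$u_\ell(t)=-\frac{d-1}{J_\ell^2}\,\partial_t^2\,g_\ell(\cos t).$$
The frequencies are $\ell,\ell-2,\dots$, so there are infinitely many Regge trajectories. From (2.8),
$$\int d\bar\sigma_\ell\,\omega^2=1+\frac{3g_\ell''(1)}{g_\ell'(1)}=1+\frac3{d+1}(\ell-1)(\ell+d-1).$$
This has the spin dependence required by (4.6), with $v^2=3/(d+1)$. In $d=4$, the flat space spectral density of [1] is proportional to $\omega/p$ for $|\omega|<p$, and it gives the same value $v^2=3/5$.

In $d=3$, the spin-two weight lies at $\omega=\sqrt3$ for the superfluid and at $\omega=2$ for the Fermi sea. The bound is $\sqrt5$.

## 7 Free Scalar

The charge-$Q$ ground state of a free complex scalar shows that the error term in (2.7) is needed. At order $\Delta$, the energy density either moves one quantum from the condensate to spin $\ell$, or creates a condensate quantum together with a spin-$\ell$ antiparticle. The mode expansion of the improved stress tensor gives, before smearing,
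$$\sigma_\ell=\frac{(\ell+d-2)(\ell+d-1)^2\,\delta_\ell+\ell(\ell-1)^2\,\delta_{\ell+d-2}}{d(d-1)(2\ell+d-2)},\qquad\int d\sigma_\ell=1+\frac{J_\ell^2-J_1^2}{d(d-1)} .$$
The mass exceeds one by a term of the form allowed in (2.7), so (4.3) fails. This agrees with the absence of a macroscopic limit at fixed energy density [1].

At fixed $r$, however, $D(0,0)=O(\Delta)$ and so $\kappa=O(1)$. Inequality (4.2) then gives an $O(1)$ gap in every dimension, consistent with the spin-two excitation at $\omega=2$.

## Appendix A. Distributions Supported in a Cap

Here we prove (4.5). Fix $0<t<2/d$, and let $u_\ell$, for $\ell\ge1$, be real numbers with $|u_\ell|\le1$ that satisfy (4.4). We use two classical theorems about an entire function $u$ of exponential type at most $t$ [11].

- **Cartwright's theorem.** If $t<\pi$ and $u$ is bounded on the integers, then $u$ is bounded on $\mathbb R$.
- **Bernstein's inequality.** If $|u|\le M$ on $\mathbb R$, then $|u^{(k)}|\le t^kM$ on $\mathbb R$.

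By (4.4), the distribution $U=\sum_{\ell\ge1}N_\ell u_\ell g_\ell$ is harmonic in the region $\theta>t$, which is a cap around the antipode. It depends only on $\theta$, so by the maximum principle it is constant there. Subtracting this constant leaves $U$ supported in $\theta\le t$ and does not change its coefficients with $\ell\ge1$.

Put $z_\ell=\ell+\frac{d-2}2$. The Mehler-Dirichlet formula states that $g_\ell(\cos\theta)=\Phi_{z_\ell}(\theta)$, where
$$\Phi_z(\theta)=\frac{\gamma_d}{(\sin\theta)^{d-3}}\int_0^\theta ds\,\cos(zs)\,(\cos s-\cos\theta)^{(d-4)/2}$$
and $\gamma_d$ is fixed by $\Phi_z(0)=1$. On $\theta<\pi$ this is a smooth eigenfunction of $-\nabla^2$ with eigenvalue $z^2-z_0^2$, and it is even and entire in $z$. On any closed cap that excludes the antipode, it is bounded by a constant times $e^{\theta|{\rm Im}\,z|}$. By elliptic regularity, its derivatives are bounded by powers of $1+|z|$ times its supremum on a slightly larger cap.

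It follows that $u(z)=\int dx\,U\,\Phi_z$ is even and entire, has exponential type at most $t$, and satisfies $u(\pm z_\ell)=u_\ell$.

The points $\pm z_\ell$ with $\ell\ge1$ make up all but finitely many points of $\mathbb Z+d/2$. Cartwright's theorem therefore gives $M=\sup_{\mathbb R}|u|<\infty$. Every real $z$ lies within $d/2$ of one of these points, so Bernstein's inequality gives $M\le1+\frac d2tM$. Hence
$$M\le\frac1{1-td/2}.$$
Set $b=-u''(0)/t^2$, so that $|b|\le M$. Taylor's theorem and the bound $|u^{(4)}|\le t^4M$ give
$$\big|u(z)-u(0)+\tfrac12bt^2z^2\big|\le\tfrac1{24}Mt^4z^4 .$$
Evaluating this at $z_1$ and $z_\ell$, and using $z_\ell^2-z_1^2=J_\ell^2-J_1^2$, yields (4.5).

## Appendix B. The Short-Distance Bound

Let $\mathsf P\ge0$ be the Minkowski Hamiltonian. A standard regularity assumption in axiomatic field theory is that pointlike fields become bounded operators when damped on both sides by a power of $1+\mathsf P$ [12]. We show that the weaker condition
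$$\big\|e^{-\mathsf P}\,T_{ab}(0)\,e^{-\mathsf P}\big\|<\infty \tag{B.1}$$
implies (1.5) for all scalar primaries with $\Delta\ge1$.

By scale invariance, $\|e^{-\beta\mathsf P}T_{ab}(0)e^{-\beta\mathsf P}\|$ is proportional to $\beta^{-d}$. Write $H=\frac12(\mathsf P+\mathsf K)$, where $\mathsf K\ge0$ is the timelike special conformal generator. The $SL(2,\mathbb R)$ identity [13]
$$e^{-\tau H}=e^{-\beta\mathsf P}\,e^{-\sinh(\tau/2)\,\mathsf K}\,e^{-\beta\mathsf P},\qquad\beta=\tanh(\tau/4),$$
expresses $e^{-\tau H}$ as a product of contractions. The origin of Minkowski space maps to a point on the $t=0$ slice of the cylinder, with a finite Weyl factor. By rotational invariance we obtain, for every $x$ and $\tau\le1$,
$$\|e^{-\tau H}T_{ab}(0,x)e^{-\tau H}\|\le B'\tau^{-d},$$
with $B'$ depending only on the theory. Acting on $|\Omega\rangle$ with $\tau\le1/\Delta$ gives (1.5) with $B=e^2B'$.

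We have not derived (B.1) or (1.5) from the bootstrap axioms. Neither is used for (1.3), (1.4), (4.2) or (4.6).

## References

[1] Z. Komargodski, M. Mezei, S. Pal and A. Raviv-Moshe, *Spontaneously broken boosts in CFTs*, arXiv:2102.12583.

[2] L. Alberte and A. Nicolis, *Spontaneously broken boosts and the Goldstone continuum*, arXiv:2001.06024.

[3] D. Jafferis, B. Mukhametzhanov and A. Zhiboedov, *Conformal bootstrap at large charge*, arXiv:1710.11161.

[4] K. Kiaee and A. Monin, *Spinning the large-charge bootstrap: parity-even operators*, arXiv:2607.09550. See also *Large charge bootstrap with U(1) current probes*, arXiv:2512.20803.

[5] S. Hellerman, D. Orlando, S. Reffert and M. Watanabe, arXiv:1505.01537; A. Monin, D. Pirtskhalava, R. Rattazzi and F. K. Seibold, arXiv:1611.02912.

[6] R. P. Feynman, Phys. Rev. 94 (1954) 262; S. Stringari, *Sum rules and Bose-Einstein condensation*, arXiv:cond-mat/9311024.

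[7] D. Kastler, D. W. Robinson and J. A. Swieca, Commun. Math. Phys. 2 (1966) 108; K. Fredenhagen, *A remark on the cluster theorem*, Commun. Math. Phys. 97 (1985) 461.

[8] M. P. Heller, A. Serantes, M. Spaliński and B. Withers, arXiv:2212.07434; P. Creminelli, M. Mancini and W. P. McBlain, *Microcausality bounds on dispersion laws*, arXiv:2611.17407.

[9] G. J. van der Maas, J. Appl. Phys. 25 (1954) 121.

[10] A. Esposito, S. Garcia-Saenz, A. Nicolis and R. Penco, *Conformal solids and holography*, arXiv:1708.09391.

[11] R. P. Boas, *Entire Functions*, Academic Press (1954), chapters 10 and 11.

[12] K. Fredenhagen and J. Hertel, *Local algebras of observables and pointlike localized fields*, Commun. Math. Phys. 80 (1981) 555.

[13] D. Buchholz, C. D'Antoni and R. Longo, *Nuclearity and thermal states in conformal field theory*, Commun. Math. Phys. 270 (2007) 267.
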